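\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[]{From loop equations to isomonodromic systems: a Paley--Wiener theorem on character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

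\begin{abstract}
Correlators of linear differential systems satisfy loop equations. We prove a converse in any rank, on a compact Riemann surface of any genus, with generic regular and irregular poles. An analytic solution of the loop equations is a compactly supported superposition of isomonodromic solutions if and only if it obeys a Hadamard bound, and the superposition is unique. These solutions, which are conformal blocks of $W(\mathfrak{gl}_n)$ at central charge $n$, thus form the dual of the space of holomorphic sections of the determinant bundle on the character variety. With no growth assumption, we show that the joint eigenspace of the Verlinde loop operators at a stable point is spanned by the isomonodromic solution. For convergent blocks, this proves a conjecture of Hao and Neitzke. We also show that algebraic sections of the determinant bundle on the de Rham moduli space are dense among holomorphic ones.
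\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topological recursion \cite{EO} produces a formal solution of the loop equations from a spectral curve. Its relation to quantum curves rests on the fact that a sum of this solution over shifts of the filling fractions solves an isomonodromic system \cite{Iw,EGF,MO,EGMO}. The same mechanism appears in conformal field theory, where Fourier series of $c=1$ Virasoro blocks are Painlev\'e tau functions \cite{GIL,ILT}.

All these results begin with a distinguished solution. Eynard and Garcia-Failde \cite{EGF} set out to recover isomonodromic systems from the loop equations alone, and this suggests a more basic question. The loop equations are linear, and they have one isomonodromic solution for each choice of monodromy data. Is every solution a superposition of these, and in only one way? We answer this question for analytic solutions.

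\subsection{Loop equations and isomonodromic solutions}

Fix a compact Riemann surface $X$, a rank $n$, and the singular behaviour at finitely many punctures. We describe a solution of the loop equations by its wave functions
$$
G_k=\la B(x_1,x_1')\cdots B(x_k,x_k')\ra,\qquad k\geq 0 .
$$
In the language of \cite{EGF}, $G_k$ is the wave function of the divisor $\sum_i([x_i]-[x_i'])$, summed over sheets and multiplied by the partition function. The two points of each pair lie in one small chart. The definition, given in Section~\ref{sec:loop}, is local and does not mention monodromy.

Let $\cR$ be the space of monodromy and Stokes data, and $\cG$ its gauge group. The quotient is the (wild) character variety. A point $s\in\cR$ defines a meromorphic connection, with a Szeg\H{o} kernel $K_s$ and a tau function $\tau(s)$. The corresponding \emph{isomonodromic solution} is
\begin{equation}\label{eq:det}
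\bG_k(s)=\tau(s)\sum_{a_1,\dots,a_k=1}^n\det\big[K_s(x_i,x_j')_{a_ia_j}\big]_{i,j=1}^k .
\end{equation}
Here $\tau$ is the canonical section of the determinant line bundle $\Theta$ on $\cR$, and $\bG_k$ extends holomorphically across $\tau=0$. Hence $\bG_k$ takes values in the Fr\'echet space
$$
\cH=\Gamma(\cR^{\rm an},\Theta)^{\cG}
$$
of invariant holomorphic sections. A \emph{superposition} is a solution of the form $\mu(\bG_k)$, with $\mu$ a continuous linear form on $\cH$. When $\cR$ is reduced, this amounts to integrating \eqref{eq:det} against a compactly supported measure.

\subsection{Main results}

Let $d$ be a Riemannian distance on $X$, of diameter at most $1$. Let $\widehat G_k$ be $G_k$ with the prescribed singular factors at the punctures removed. Hadamard's inequality for \eqref{eq:det} suggests the condition
\begin{equation}\tag{H}
|\widehat G_k|\leq C^{k+1}\prod_{i=1}^k\Big(\sum_{j=1}^k d(x_i,x_j')^{-2}\Big)^{1/2},
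\end{equation}
with $C$ independent of $k$ and of the points.

\begin{theorem}\label{thm:main}
The map $\mu\mapsto(\mu(\bG_k))_{k\geq0}$ is a bijection from the continuous dual of $\cH$ onto the space of solutions of the loop equations that satisfy {\rm(H)}. For every invariant polynomial $f$ on $\cR$, it takes multiplication by $f$ to the Verlinde loop operator $V_f$.
\end{theorem}

For $n=1$ on an elliptic curve, this is a Paley--Wiener theorem for the Zak transform. That case also shows that (H) cannot be dropped (Section~\ref{sec:example}). The next result needs no growth condition. Call $s\in\cR$ \emph{stable} if its orbit is closed and its stabilizer consists of scalars. Without punctures, this means that the monodromy is irreducible.

\begin{theorem}\label{thm:eigen}
Let $s$ be stable. The solutions of the loop equations with $V_fG=f(s)G$ for all invariant polynomials $f$ form a one-dimensional space, spanned by $\bG(s)$.
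\end{theorem}

Uniqueness of the superposition yields an approximation theorem for the Riemann--Hilbert correspondence.

\begin{theorem}\label{thm:runge}
The Taylor coefficients of the functions $\prod_i(x_i-x_i')\,\bG_k$, taken along $x_i=x_i'$ at distinct points away from the punctures, span a dense subspace of $\cH$. In particular, without punctures, every holomorphic section of $\Theta$ on the character variety is a locally uniform limit of sections that are algebraic on the de Rham moduli space.
\end{theorem}

The twist by $\Theta$ is essential: already for $n=1$, the de Rham moduli space has no non-constant regular function.

\subsection{Context and outline}

\subsubsection{Comparison to the literature}

The implication from differential systems to loop equations is due to Berg\`ere, Borot, Eynard, Belliard and Marchal \cite{BE,BBE,BEM}; see also \cite{BelE} and the appendix of \cite{EGF}. The closest converse that we know is Eynard's theorem that every solution of the loop equations of a matrix model is a combination of matrix integrals \cite{Ey}. In the one-matrix case, that space of solutions is finite-dimensional. Eynard and Ribault \cite{ER} describe Painlev\'e VI tau functions as a basis of a space of conformal blocks. Theorem~\ref{thm:main} gives a precise meaning to statements of this kind.

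Iorgov, Lisovyy and Teschner \cite{ILT} observed that the Verlinde operators commute at $c=1$. They diagonalized them on Liouville blocks to solve Riemann--Hilbert problems. Gavrylenko \cite{Ga} proposed the corresponding picture for $W_n$. Hao and Neitzke \cite{HN} construct eigenblocks for $n=2$ from spectral networks, and conjecture in their introduction that the sheaf of all eigenblocks is generically a line bundle. Theorem~\ref{thm:eigen} proves this in every rank, for blocks whose fermionic correlators converge. Some such convergence is needed to define the operators at all. Theorem~\ref{thm:main} is the full spectral decomposition. It can be read as a holomorphic version, at $c=n$, of H.~Verlinde's proposal that conformal blocks quantize moduli of flat connections \cite{Ve}.

Several of our tools are classical. The fermionic approach to monodromy goes back to \cite{SMJ}, and the residue identity of Section~\ref{sec:wick} to \cite{DJKM}. For one given flat bundle, free fermion blocks are known to be unique up to scale \cite{CPT,CLT}. For Szeg\H{o} kernels and $\Theta$, see \cite{BZB}. What we add is a way to construct the monodromy from an arbitrary solution, as a family of commuting operators, and to solve the resulting operator-valued Riemann--Hilbert problem, including on the divisor $\tau=0$.

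We work at fixed times and with convergent correlators. We make no claim about summability of the formal series of topological recursion.

\subsubsection{Outline}

Section~\ref{sec:setting} defines the loop equations and the space $\cR$. In Section~\ref{sec:operators} we construct the monodromy operators. In Section~\ref{sec:universal} we construct the isomonodromic solution over all of $\cR$. Section~\ref{sec:proofs} compares the two and proves the theorems.

\section{Loop equations and monodromy data}\label{sec:setting}

\subsection{Poles and charts}

Fix a square root of the canonical bundle $K_X$. Its sections are called spinors. The set of punctures is finite and may be empty.

At each puncture $q$ we fix a coordinate $z$ and a local spectral curve. This is a disjoint union of discs, with coordinates $w$, mapped by $z=w^m$, where the degrees $m$ add up to $n$. Each disc carries a function
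$$
T=\theta\log w+\text{a polynomial in }w^{-1}\text{ without constant term}.
$$
The form $\dd T$ stands for the polar part of $\hbar^{-1}y\,\dd x$. Over a sector, the $n$ sheets give functions $w_a$ and $T_a$.

\begin{assumption}
The exponents $\theta$ of all the discs add up to zero. Each puncture is of one of two kinds.
\begin{itemize}
\item \emph{Regular:} all $m$ equal $1$, the polynomials vanish, and $\theta_a-\theta_b\notin\mathbb Z$ for $a\neq b$.
\item \emph{Irregular:} there is $r\geq1$ with $2r\in\mathbb Z$ such that every $T_a-T_b$, $a\neq b$, has a pole of order exactly $r$ in $z$.
\end{itemize}
\end{assumption}

This includes the generic systems of \cite{JMU}, as well as the Painlev\'e I and Gelfand--Dikii systems considered in \cite{EGF}.

We use finitely many \emph{charts}, which cover $X$ apart from the irregular punctures:
\begin{itemize}
\item \emph{ordinary} coordinate discs, whose closures contain no puncture;
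\item a disc centred at each regular puncture;
\item at each irregular puncture, $2r$ sectors of opening slightly larger than $\pi/r$.
\end{itemize}
Charts of the last two kinds are called \emph{polar}. Each of them meets an ordinary disc. All charts are taken small enough for their coordinates to extend past their closures. Intersections of charts have finitely many components, all simply connected. The components of $U\cap U'$, $U\neq U'$, are the \emph{overlaps}.

Only consecutive sectors meet. The closure of their overlap contains no direction in which the leading term of some $T_a-T_b$ is imaginary. On such an overlap the sheets are therefore totally ordered. We say that $a$ \emph{dominates} $b$ if $\operatorname{Re}(T_a-T_b)\to+\infty$ at the vertex.

On a polar chart put
$$
e_a=e^{T_a}(\dd w_a)^{1/2},\qquad e_a^*=e^{-T_a}(\dd w_a)^{1/2}.
$$
At a regular puncture, we choose branches of these on each overlap. On an ordinary disc put $e_a=e_a^*=(\dd z)^{1/2}$. Write $e_U=\operatorname{diag}(e_a)$.

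A \emph{patch} $p$ is either an ordinary disc, of rank $n_p=n$, or a polar chart together with one of its sheets, of rank $n_p=1$. The gauge group is $\cG=\prod_p GL_{n_p}(\C)$. Let $\cK$ be its maximal compact subgroup $\prod_pU(n_p)$.

\subsection{The loop equations}\label{sec:loop}

We consider correlators
$$
G_k=\la B_{p_1}(x_1,x_1')\cdots B_{p_k}(x_k,x_k')\ra,\qquad x_i,x_i'\in p_i,
$$
for all $k\geq0$ and all choices of patches. They are spinors in each variable and are symmetric in the $k$ factors. A hat denotes division by $e(x_i)e^*(x_i')$ for each $i$. For a polar chart $U$, put $B_U=\sum_aB_{(U,a)}$. A residue at $x=x'$ is the coefficient of $(\dd z\,\dd z')^{1/2}/(z-z')$.

\begin{definition}\label{def:sol}
Such a family is a \emph{solution of the loop equations} if each $\widehat G_k$ is meromorphic and the following rules hold inside every correlator.
\begin{itemize}
\item[(L1)] The only singularities are simple poles along $x_i=x_j'$. There is no such pole when $p_i$ and $p_j$ are different sheets of one chart. Moreover
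$$
\Res_{x=x'}B_p(x,x')=n_p,\qquad \Res_{x=y'}B_p(x,x')B_p(y,y')=-B_p(y,x').
$$
\item[(L2)] $\displaystyle\sum_{\pi\in S_{n_p+1}}\prod_{i=1}^{n_p+1}B_p(x_i,x'_{\pi(i)})=0$.
\item[(L3)] $B_U(x,x')=B_{U'}(x,x')$ when $x,x'$ lie in one overlap of $U$ and $U'$.
\item[(L4)] For a sector $S$, the expression $(w_a(x)-w_a(x'))\widehat B_{(S,a)}(x,x')$ extends continuously, jointly in all variables, to the configurations in which $x$, $x'$ or both are at the vertex. The other points stay off the poles and the vertices.
\end{itemize}
\end{definition}

At a regular puncture, the boundary condition is that $\widehat G_k$ be meromorphic on the whole disc. The correlators on polar patches are determined by those on ordinary discs (Lemma~\ref{lem:polar}).

Here is the dictionary with the usual form of the equations; it is not used in the proofs. Let $J_a$ be the currents on the $n$ sheets of a spectral curve, with connected correlators $\sum_g\hbar^{2g-2+k}\omega_{g,k}$. Then
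$$
B=\frac{1}{z-z'}\sum_a{:}\exp\int_{x'}^xJ_a{:}\;=\frac{n}{z-z'}+\sum_aJ_a+\frac{z-z'}{2}\sum_a\big({:}J_a^2{:}+\partial J_a\big)+\cdots .
$$
Rules (L1) and (L2) follow from Cauchy's determinant formula. The real constraint is that $B$ is defined on all charts and glues: its Taylor coefficients are single-valued and regular at the branch points. The first two coefficients give the linear and quadratic loop equations, and the rest give the higher ones.

These coefficients generate the $GL_n$-invariants of $n$ pairs of free fermions. That vertex algebra is $W(\mathfrak{gl}_n)$ at $c=n$ \cite{FKRW}; for $n=2$ it is the product of the $c=1$ Virasoro algebra and the Heisenberg algebra. So a solution is a conformal block whose bilocal correlators converge.

\subsection{Monodromy data}

Attach $n\times n$ matrices $g_{UU'}$ and $g_{U'U}$ to each overlap. Let $\C^N$ be the space of their entries, on which $\cG$ acts linearly. Put $h_{UU'}=e_U^{-1}g_{UU'}e_{U'}$. The affine scheme $\cR\subset\C^N$ is defined by the following equations.
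\begin{itemize}
\item[(R1)] The $h_{UU'}$ form a cocycle. In particular $h_{UU'}h_{U'U}=1$.
\item[(R2)] For consecutive sectors, $(g_{SS'})_{ab}=0$ if $b$ dominates $a$. Then $h_{SS'}$ tends at the vertex to a constant diagonal matrix $D_{SS'}$.
\item[(R3)] The product of the entries of the $D_{SS'}$ along a circuit around any disc of the local spectral curve is $1$.
\end{itemize}
This is the \v{C}ech description of monodromy and Stokes data. We do not assume that $\cR$ is reduced.

The analytic space $\cR^{\rm an}$ is Stein. We use the following consequences of Cartan's theorems and the Oka--Weil theorem \cite{GR}. On a Stein space, coherent sheaves are generated by global sections, and sections extend from closed subspaces. Finitely many functions with no common zero generate the unit ideal. Finally, if some global sections generate a coherent sheaf on $\cR^{\rm an}$, then their combinations with polynomial coefficients are dense among all global sections.

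\section{Monodromy operators from loop equations}\label{sec:operators}

In this section $G$ is an arbitrary solution.

\subsection{Fermionic correlators}

Introduce anticommuting symbols $\psi_a^U(x)$ and $\psi_a^{*U}(x)$, for $x\in U$ and $1\leq a\leq n$. They transform under $\cG$ as a column and a row, respectively. Put $\widehat\psi_a=\psi_a/e_a$ and $\widehat\psi_a^*=\psi_a^*/e_a^*$. A \emph{word} $Y$ is a product of such symbols. It is \emph{neutral} if it has equally many $\psi$ and $\psi^*$.

\begin{proposition}\label{prop:fermions}
There is a unique $\cG$-invariant system of correlators $\la Y\ra$ that gives back $G$ when $B_p(x,x')$ is replaced by $\sum_a\psi_a(x)\psi_a^*(x')$, summed over the $n_p$ indices of $p$. It has the following properties.
\begin{itemize}
\item[(F1)] $\la\widehat Y\ra$ is meromorphic, with at most simple poles where a $\psi$ meets a $\psi^*$, and $\Res_{x=x'}\psi_a^U(x)\psi_b^{*U}(x')=\delta_{ab}$.
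\item[(F2)] $\sum_a\psi_a^U(x)\psi_a^{*U}(x')=\sum_a\psi_a^{U'}(x)\psi_a^{*U'}(x')$ on each overlap.
\item[(F3)] On a sector, $(w_a(x)-w_a(x'))\widehat\psi_a(x)\widehat\psi_a^*(x')$ is continuous up to the vertex, as in {\rm(L4)}.
\end{itemize}
If $G$ satisfies {\rm(H)}, so do the $\la\widehat Y\ra$, with $nC$ in place of $C$. Conversely, any system with properties {\rm(F1)--(F3)} defines a solution.
\end{proposition}

\begin{proof}
Invariance forces $\la Y\ra=0$ unless each patch carries equally many $\psi$ and $\psi^*$. We treat the patches one at a time. Suppose that $p$ carries $k$ of each, and let $V=\C^{n_p}$. We seek an invariant tensor $t\in\operatorname{End}(V^{\otimes k})$ whose contraction with each $\pi\in S_k$ is
$$
c(\pi)=\operatorname{sgn}(\pi)\Big\la\prod_iB_p(x_i,x'_{\pi(i)})\cdots\Big\ra .
$$
By Schur--Weyl duality, $\C[S_k]$ maps onto the invariant endomorphisms. Its kernel is the ideal generated by the antisymmetrizer on $n_p+1$ letters. By (L2), $c$ vanishes on that ideal. So $t$ exists, and it is unique because the trace form on the image is nondegenerate.

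Antisymmetry, the residue formula and (F2) are identities between invariant tensors. They can be checked after contraction with permutations, where they become the symmetry of $G$, (L1) and (L3). On a patch of rank one, any $\psi$ and $\psi^*$ can be paired into a $B$, so (F3) is (L4).

For the bound, write $V^{\otimes k}=\bigoplus_\lambda V_\lambda\otimes M_\lambda$, with $M_\lambda$ the irreducible $S_k$-modules that occur. Then $t=\bigoplus_\lambda1\otimes t_\lambda$, and Fourier inversion on $S_k$ gives
$$
\|t_\lambda\|\leq\frac{\dim M_\lambda}{\dim V_\lambda}\max_\pi|c(\pi)|\leq n^k\max_\pi|c(\pi)| .
$$
The right-hand side of (H) is unchanged by permutations of the primed points, so the bound follows.

For the converse, (L1), (L3) and (L4) are immediate. Rule (L2) holds because an antisymmetric tensor with $n_p+1$ indices in $V$ vanishes.
\end{proof}

\subsection{Monodromy as a family of commuting operators}

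For $y$ in an overlap of $U$ and $U'$, define inside correlators
\begin{equation}\label{eq:g}
(g_{UU'})_{ab}=\Res_{x=y}\psi_a^U(x)\psi_b^{*U'}(y).
\end{equation}

\begin{proposition}\label{prop:g}
The residue \eqref{eq:g} does not depend on $y$. On the overlap,
\begin{equation}\label{eq:jump}
\psi^U=g_{UU'}\psi^{U'},\qquad\psi^{*U'}=\psi^{*U}g_{UU'}.
\end{equation}
For each word $Y$, the resulting linear form $f\mapsto\la fY\ra$ on polynomials on $\C^N$ vanishes on the ideal of $\cR$.
\end{proposition}

\begin{proof}
Write $g(y)$ for the matrix \eqref{eq:g}. By (F2),
$$
\psi_a^U(x)\sum_c\psi_c^{*U}(y)\psi_c^U(u)=\psi_a^U(x)\sum_c\psi_c^{*U'}(y)\psi_c^{U'}(u).
$$
The residue at $x=y$ gives $\psi^U(u)=g(y)\psi^{U'}(u)$. Multiply by $\psi_b^{*U'}(y_1)$ and take the residue at $u=y_1$. This gives $g(y_1)=g(y)$. The second identity in \eqref{eq:jump} follows in the same way from (F2), multiplied on the right by $\psi_b^{*U'}$.

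The entries of the matrices $g$ are even, so they commute with everything. They are contour integrals around points that can be kept away from all the others. Hence $\la fY\ra$ is defined for each polynomial $f$ and again satisfies (F1)--(F3).

By \eqref{eq:jump}, $\widehat\psi^U=h_{UU'}\widehat\psi^{U'}$. On a triple intersection we get $(h_{UU'}h_{U'U''}-h_{UU''})\widehat\psi^{U''}=0$. Taking a residue against $\widehat\psi^{*U''}$ removes $\widehat\psi^{U''}$. The same argument gives $h_{UU'}h_{U'U}=1$. This proves (R1).

Now consider a sector $S$. We may write
$$
\widehat\psi_a(x)=\pm\Res_{u=x'}\widehat\psi_a(x)\widehat\psi_a^*(x')\widehat\psi_a(u),
$$
with the residue taken in the coordinate $w_a$. So (F3) shows that $\widehat\psi_a^S(x)$ has a limit $\chi_a^S$ at the vertex. Likewise $\widehat\psi_a^{*S}$ has a limit there. The expression in (F3) equals $1$ on the diagonal, and hence at the vertex. Therefore
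$$
\lim_{x'\to q}\,-w_a(x')\,\chi_a^S\,\widehat\psi_a^{*S}(x')=1 .
$$
It follows that if $f\chi_a^S$ vanishes in all correlators, then so does $f$.

For consecutive sectors we have $\widehat\psi_a^S=\sum_b(h_{SS'})_{ab}\widehat\psi_b^{S'}$. Suppose that $(g_{SS'})_{ab}$ is non-zero in some correlator, for some $b$ dominating $a$. Take the most dominant such $b$. Divide by $e_b/e_a$ and let the point tend to the vertex inside the overlap. We get $(g_{SS'})_{ab}\chi_b^{S'}=0$, a contradiction. This proves (R2).

The same limit, without the division, now gives $\chi_a^S=(D_{SS'})_{aa}\chi_a^{S'}$. If $\Pi$ is the product in (R3), going once around the disc gives $(\Pi-1)\chi_a^S=0$. Hence $\Pi=1$.
\end{proof}

For an invariant polynomial $f$, the system $\la fY\ra$ is invariant. It thus defines a new solution $V_fG$. The invariant polynomials are generated by traces along closed chains of patches \cite{LP}. For such a trace, $V_f$ creates a pair of fermions, carries one of them around the chain, and fuses the pair. These are the \emph{Verlinde loop operators}.

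\subsection{Growth}

Let $\mathbb B_\rho\subset\C^N$ be the polydisc of radius $\rho$ about the origin. We say that $G$ is \emph{of exponential type} if, for some $\rho$,
\begin{equation}\label{eq:exp}
|\la f\widehat Y\ra|\leq C(Y)\sup_{\mathbb B_\rho}|f|
\end{equation}
for all polynomials $f$ and all words $Y$. We require $C(Y)$ to be locally bounded off the poles, and to stay bounded when one point tends to a vertex.

\begin{lemma}\label{lem:exp}
A solution satisfying {\rm(H)} is of exponential type.
\end{lemma}

\begin{proof}
Fix a small closed disc in each overlap. The factors $e_a^{\pm1}$ and $(e_a^*)^{\pm1}$ are bounded on these discs. Let $Y$ be a neutral word with $k$ pairs, and let $f$ be a monomial of degree $l$. Compute its factors by \eqref{eq:g}, at distinct points $y_1,\dots,y_l$ of these discs. We can keep them at distance at least $\eta=\eta(Y)>0$ from the points of $Y$.

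Apply (H) to the word with $k+l$ pairs and pass to the residues. As $x\to y_i$, the product of $d(x,y_i)$ with the factor of (H) attached to $x$ tends to $1$. Hence
$$
|\la f\widehat Y\ra|\leq C_1^{k+l+1}\prod_{i=1}^k\Big(\sum_{j=1}^kd(x_i,x_j')^{-2}+l\eta^{-2}\Big)^{1/2}\leq C(Y)(2C_1)^l ,
$$
where $C_1$ does not depend on $Y$ or $f$. The constant $C(Y)$ has the required boundedness. Cauchy's estimates for the coefficients of a polynomial now give \eqref{eq:exp} with $\rho=4C_1$.
\end{proof}

\section{Isomonodromic solutions}\label{sec:universal}

\subsection{The universal bundle}

We define a vector bundle $\cE$ on $X\times\cR^{\rm an}$. Away from the punctures, its sections are collections of columns of spinors with $f^U=g_{UU'}f^{U'}$. Near a regular puncture, we take the columns of $e_U$ as a frame.

At an irregular puncture, (R3) lets us write $D_{SS'}=D_SD_{S'}^{-1}$ with $D_S$ diagonal. Let $\Phi$ and $\Phi^\dagger$ be block diagonal, with blocks
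$$
\Phi_{ai}=w_a^i,\qquad\Phi^\dagger_{ia}=w_a^{m-1-i}\qquad(0\leq i<m)
$$
for each disc of degree $m$. Then $\Phi^\dagger=\Phi^{-1}\operatorname{diag}(\dd z/\dd w_a)$. By (R2), the cocycle $\Phi^{-1}D_S^{-1}h_{SS'}D_{S'}\Phi$ is exponentially close to $1$ at the vertex.

The Malgrange--Sibuya theorem with parameters \cite{Ma,Si} states that such a cocycle equals $F_SF_{S'}^{-1}$, on a smaller disc and locally in the parameters. The $F_S$ are holomorphic in $z$ and the parameters, and have a common asymptotic expansion $1+O(z)$, uniformly in the parameters. We take
\begin{equation}\label{eq:frame}
\Psi_S=e_SD_S\Phi F_S
\end{equation}
as a frame of $\cE$. Two choices of $F_S$ differ by a single-valued matrix that is bounded with its inverse, so they define the same bundle. The dual frame of $\cE^\dagger=\cE^\vee\otimes K_X$ is
\begin{equation}\label{eq:dualframe}
\Psi_S^{-1}\dd z=F_S^{-1}\Phi^\dagger D_S^{-1}\operatorname{diag}(e_a^*).
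\end{equation}

Up to a holomorphic unit, the determinant of the frame is $\exp(\sum_aT_a)(\dd z)^{n/2}$. Indeed, the Vandermonde determinant $\det\Phi$ cancels the factors $(\dd w_a/\dd z)^{1/2}$. Since the exponents add up to zero, the residue theorem gives $\deg\cE_s=n(\operatorname{genus}X-1)$. Thus $\chi(\cE_s)=0$.

\subsection{The determinant}

Work near a point of $\cR^{\rm an}$, and let $\pi$ be the projection from $X\times\cR^{\rm an}$. Choose a reduced divisor $D$, away from the closures of the polar charts, with $H^1(\cE_s(D))=0$. By Grauert's base change theorem, $H=\pi_*\cE(D)$ and $Q=\pi_*(\cE(D)|_D)$ are vector bundles of the same rank, and $R^1\pi_*\cE(D)=0$. Put
$$
\Theta=\det Q\otimes(\det H)^{-1},\qquad\tau=\det(H\to Q).
$$

Because $R^1\pi_*\cE(D)=0$, locally in $(x',s)$ there is a kernel $P(x,x')$ with the following properties. It is a section of $\cE(D)\boxtimes\cE^\dagger$, defined for all $x\in X$, with one further simple pole along $x=x'$, of residue the identity. In holomorphic frames, with $x,x'$ in one coordinate disc,
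\begin{equation}\label{eq:P}
P=\frac1{z-z'}+v(z,z')\qquad\text{or}\qquad P=\frac1{z-z'}+\frac{v(z,z')}{z},
\end{equation}
with $v$ holomorphic. The second form applies near a point $z=0$ of $D$.

Let $Y=\prod_{i=1}^k\psi_{a_i}^{U_i}(x_i)\psi_{b_i}^{*U_i'}(x_i')$. Define $\sigma(Y)\in\Theta$ as the determinant of the following matrix. Its columns are the $k$ sections $P(\cdot,x_j')$, taken with index $b_j$ in the chart $U_j'$, followed by a basis of $H$. Its rows are the $k$ evaluations of the component $a_i$ at $x_i$ in the chart $U_i$, followed by the polar parts along $D$. Extend $\sigma$ by antisymmetry, and by zero on words that are not neutral.

Changing $P$ adds elements of $H$ to the columns, which does not change $\sigma$. Enlarging $D$ makes the matrix block triangular. The new block does not depend on $Y$, and it identifies the two definitions of $\Theta$. So $\Theta$ and $\sigma$ are defined on all of $\cR^{\rm an}$. They are $\cG$-equivariant by construction. Scalars act trivially on $\Theta$, because $H$ and $Q$ have equal rank.

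We define $\bG_k=\sigma(B_{p_1}\cdots B_{p_k})\in\cH$. Where $\tau\neq0$, we can take $P$ without poles along $D$. It is then the Szeg\H{o} kernel, and we recover \eqref{eq:det}.

\begin{proposition}\label{prop:sigma}
The system $\sigma$ has the following properties.
\begin{enumerate}
\item It satisfies {\rm(F1)--(F3)}, and \eqref{eq:g} acts on it as multiplication by the coordinate functions of $\cR$.
\item For each continuous seminorm on $\Gamma(\cR^{\rm an},\Theta)$, the sections $\sigma(\widehat Y)$ satisfy {\rm(H)}.
\item For each $s$, there is a word $Y_0$, at distinct points of ordinary discs, with $\sigma(Y_0)(s)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $D$ can be moved, there are no poles along it. The pole at $x_i=x_j'$ occurs in one entry only. Its residue is $(g_{U_iU_j'})_{a_ib_j}$, with $g_{UU}=1$, and the complementary minor is $\sigma$ of the shorter word. Linearity in rows and columns gives \eqref{eq:jump}, hence (F2).

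For (F3), insert \eqref{eq:frame} and \eqref{eq:dualframe} into \eqref{eq:P}. The matrix $(F_S(z)F_S(z')^{-1}-1)/(z-z')$ is bounded, and
$$
\frac{(\Phi(z)\Phi^\dagger(z'))_{aa}}{z-z'}=\frac{1}{w_a-w_a'} .
$$
So the entry that joins the two points is $(w_a-w_a')^{-1}$ plus a bounded term, which is continuous where the points are distinct. The other entries are continuous up to the vertex.

(2) The claim is local on $\cR^{\rm an}$. Finitely many local kernels $P$ suffice for all $x'\in X$. Divide the rows by $e(x_i)$ and the columns by $e^*(x_j')$. If $x_i$ is close to a point $z=0$ of $D$, subtract from its row $z(x_i)^{-1}$ times the corresponding combination of polar rows.

By \eqref{eq:frame}--\eqref{eq:P}, the $(i,j)$ entry is then $O(d(x_i,x_j')^{-1})$ for $i,j\leq k$. All other entries are bounded, uniformly in $k$. The finitely many holomorphic functions involved extend locally from $\cR^{\rm an}$ to $\C^N$, so the same bounds hold for an extension of the matrix. Apply Hadamard's inequality to its rows. The polar rows contribute a fixed power of $k+1$, which is absorbed in $C^{k+1}$.

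(3) Let $k=h^0(\cE_s)$. Since $\chi(\cE_s)=0$, Serre duality gives $h^0(\cE_s^\dagger)=k$. Choose evaluations $(x_i,a_i)$ that form a basis of $H^0(\cE_s)^*$. Choose evaluations $(x_j',b_j)$ that form a basis of $H^0(\cE_s^\dagger)^*$. All the points can be taken distinct and in ordinary discs.

A vector in the kernel of the matrix is a section of $\cE_s$ with at most simple poles at the $x_j'$, with residues in the directions $b_j$. Its components $a_i$ vanish at the $x_i$. Pairing it with $H^0(\cE_s^\dagger)$ and using the residue theorem shows that its residues vanish. It is thus holomorphic, and hence zero.
\end{proof}

\section{From loop equations to isomonodromic solutions}\label{sec:proofs}

\subsection{Wick's formula with operator-valued monodromy}\label{sec:wick}

Let $G$ be of exponential type. Take $\rho'>\rho$ and put $\cU=\cR^{\rm an}\cap\mathbb B_{\rho'}$, with the polydisc open. This is a Stein space. By \eqref{eq:exp}, the form $f\mapsto\la fY\ra$ extends continuously to $\cO(\mathbb B_{\rho'})$. By Proposition~\ref{prop:g}, it descends to a continuous linear form $\Lambda(Y)$ on $\cO(\cU)$.

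All these forms are bounded by one seminorm, locally uniformly in the points. Hence $\Lambda(\widehat Y)$ is meromorphic as a function with values in a Banach space. It satisfies (F1) and \eqref{eq:jump}, and it stays bounded when one point tends to a vertex. Functions act on linear forms by $(\varphi\Lambda)(f)=\Lambda(\varphi f)$.

\begin{lemma}\label{lem:wick}
Let $u$ be a section of $\Theta^{-1}$ on $\cR^{\rm an}$. Let $Y_0$ be a neutral word at distinct points of ordinary discs, and put $\varphi=u\sigma(Y_0)$. For every word $Y$ there is $M$ such that
\begin{equation}\label{eq:wick}
\varphi^M\big(\varphi\,\Lambda(Y)-u\sigma(Y)\,\Lambda(Y_0)\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Both terms vanish unless $Y$ is neutral. By continuity, we may take the points of $Y$ generic. Write $Y=\psi(y)Y'$, and consider
$$
\Omega(x)=\sum_{c=1}^nu\sigma\big(\psi(y)\psi_c^{*U}(x)Y_0\big)\cdot\Lambda\big(\psi_c^U(x)Y'Y_0\big).
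$$
Both factors satisfy \eqref{eq:jump}, and the matrices $g$ can be moved from one factor to the other. So $\Omega$ does not depend on $U$. It is a meromorphic $1$-form away from the punctures, with values in linear forms on $\cO(\cU)$.

Near a puncture the exponentials cancel, and $\Omega$ is a sum of the $\dd w_c$ with bounded coefficients. It is therefore $o(|z|^{-1})\,\dd z$, and it extends holomorphically.

It is also regular at the points of $Y_0$. Suppose that $Y_0$ contains $\psi_a^U(x_0)$, and compute in the chart $U$. The first factor has a pole at $x_0$ only for $c=a$. For $c=a$, the second factor vanishes at $x_0$ by antisymmetry. At a point carrying a $\psi^*$, the roles of the factors are exchanged.

The remaining poles are at $y$ and at the fields $\psi_j^*$ of $Y'$. Let $Y_j'$ be $Y'$ with $\psi_j^*$ removed. The residue theorem gives
\begin{equation}\label{eq:rec}
\varphi\,\Lambda(YY_0)=\sum_j\epsilon_j\,u\sigma\big(\psi(y)\psi_j^*Y_0\big)\,\Lambda(Y_j'Y_0),
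\end{equation}
with signs $\epsilon_j$ that depend only on the order of the fields. The same argument proves \eqref{eq:rec} with $u\sigma$ in place of $\Lambda$. Put
$$
\Delta(Y)=\varphi\,\Lambda(YY_0)-u\sigma(YY_0)\,\Lambda(Y_0).
$$
The two versions of \eqref{eq:rec} give
$$
\varphi\,\Delta(Y)=\sum_j\epsilon_j\,u\sigma\big(\psi(y)\psi_j^*Y_0\big)\,\Delta(Y_j').
$$
For the empty word, $\Delta=0$. By induction, $\varphi^k\Delta(Y)=0$ when $Y$ has $k$ pairs.

Apply this to $Y\overline Y_0$, where $\overline Y_0$ contains the conjugate of each field of $Y_0$, placed at a nearby point. Take the residues at which these fields meet their partners. By (F1), this replaces $Y\overline Y_0Y_0$ by $\pm Y$, with the same sign for $\Lambda$ and for $\sigma$. The result is \eqref{eq:wick}.
\end{proof}

We cannot cancel $\varphi^M$ in \eqref{eq:wick}, since $\Lambda$ may be concentrated on the zero set of $\varphi$. This is the reason for allowing all words $Y_0$, and not only the empty one.

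\begin{proposition}\label{prop:rep}
If $G$ is of exponential type, there is a continuous linear form $\mu$ on $\Gamma(\cU,\Theta)$ such that $\la fY\ra=\mu(f\sigma(Y))$ for all $f$ and $Y$.
\end{proposition}

\begin{proof}
The closure of $\cU$ is compact. By Proposition~\ref{prop:sigma}(3), there are finitely many pairs $(u_j,Y_j)$ as in Lemma~\ref{lem:wick} for which the functions $\varphi_j=u_j\sigma(Y_j)$ have no common zero on $\cU$. Choose $v_j\in\cO(\cU)$ with $\sum_jv_j\varphi_j=1$, and define
\begin{equation}\label{eq:mu}
\mu(t)=\sum_j\Lambda(Y_j)(v_ju_jt).
\end{equation}
We must show that
$$
E=\Lambda(Y)-\sum_jv_ju_j\sigma(Y)\,\Lambda(Y_j)
$$
vanishes. Fix $i$. Apply Lemma~\ref{lem:wick}, with $(u,Y_0)=(u_i,Y_i)$, to $Y$ and to each $Y_j$. For large $M$ we obtain
\begin{align*}
\varphi_i^{M+1}E&=\varphi_i^M\Big(u_i\sigma(Y)-\sum_jv_j\,u_j\sigma(Y)\,u_i\sigma(Y_j)\Big)\Lambda(Y_i)\\
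&=\varphi_i^M\,u_i\sigma(Y)\Big(1-\sum_jv_j\varphi_j\Big)\Lambda(Y_i)=0 .
\end{align*}
The functions $\varphi_i^{M+1}$ have no common zero, so they generate the unit ideal of $\cO(\cU)$. Hence $E=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\mu$ be a continuous linear form on $\cH$. Averaging over $\cK$ is a continuous projection of $\Gamma(\cR^{\rm an},\Theta)$ onto $\cH$. Composing it with $\mu$ gives an invariant continuous form $\widetilde\mu$.

By Proposition~\ref{prop:sigma}, the system $\widetilde\mu(\sigma(Y))$ is invariant and satisfies (F1)--(F3) and (H). So $G_k=\mu(\bG_k)$ is a solution satisfying (H). By the uniqueness in Proposition~\ref{prop:fermions}, and by taking the residues \eqref{eq:g},
\begin{equation}\label{eq:lift}
\la fY\ra=\widetilde\mu(f\sigma(Y)).
\end{equation}
This proves the statement about Verlinde operators.

If $G=0$, then \eqref{eq:lift} shows that $\widetilde\mu$ vanishes on all the sections $f\sigma(Y)$. The $\sigma(Y)$ generate $\Theta$ by Proposition~\ref{prop:sigma}(3), so these sections span a dense subspace. Hence $\mu=0$, and the map is injective.

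Finally, let $G$ satisfy (H). Lemma~\ref{lem:exp} and Proposition~\ref{prop:rep} provide a form on $\Gamma(\cU,\Theta)$. Composed with restriction, it is a continuous form on $\cH$ that takes $\bG_k$ to $G_k$. \qed

\subsection{Proof of Theorem~\ref{thm:eigen}}

Let $O$ be the orbit of $s$. Scalars act trivially on $\Theta$, so $\Theta|_O$ has a nowhere vanishing invariant section. Extend it to $\cR^{\rm an}$ and average over $\cK$. This shows that evaluation at $s$ is non-zero on $\cH$. By Theorem~\ref{thm:main}, $\bG(s)$ is a non-zero solution with the required eigenvalues.

Now let $G$ be any solution with these eigenvalues. For invariant $f$, the fermionic correlators of $V_fG$ are $\la fY\ra$, so $\la fY\ra=f(s)\la Y\ra$. By taking residues, $\la ff'Y\ra=f(s)\la f'Y\ra$ for every polynomial $f'$.

The group $\cG/\C^*$ acts on $\C^N$, and $O$ is a closed orbit with trivial stabilizer. By Luna's slice theorem \cite{Lu}, the quotient map is a principal bundle near $O$. In particular, the invariant polynomials vanishing at $s$ generate the ideal of $O$. So each form $f\mapsto\la fY\ra$ factors through $\C[O]$.

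Fix the points and patches of $Y$, and let its indices vary. We obtain an equivariant map from $\C[O]$ to a finite-dimensional representation. It factors through the projection onto finitely many isotypic components of $\C[O]$. By Frobenius reciprocity, these have a finite basis $f_1,\dots,f_l$. The projection is an integral over $\cK$ against characters, and $\cK s$ is Zariski dense in $O$. Therefore
\begin{equation}\label{eq:orbit}
|\la f\widehat Y\ra|\leq C\,\max_i|\la f_i\widehat Y\ra|\;\sup_{\cK s}|f| ,
\end{equation}
where $C$ and the $f_i$ do not depend on the points.

By (F1) and (F3), the functions $\la f_i\widehat Y\ra$ are locally bounded off the poles, and bounded as one point tends to a vertex. So $G$ is of exponential type, and Proposition~\ref{prop:rep} applies. By \eqref{eq:mu} and \eqref{eq:orbit}, $\mu(t)$ depends only on the values of $t$ on $\cK s$. For invariant $t$, it depends only on $t(s)$. Hence $G$ is a multiple of $\bG(s)$. \qed

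\subsection{Proof of Theorem~\ref{thm:runge}}

\begin{lemma}\label{lem:polar}
A solution whose correlators vanish whenever all patches are ordinary is zero.
\end{lemma}

\begin{proof}
We use induction on the number of polar factors. Let $U$ be a polar chart, and consider a correlator in which the other factors include fewer polar ones. By (L3), the induction hypothesis and analytic continuation, $\sum_aB_{(U,a)}(x,x')$ vanishes on all of $U\times U$ in this correlator. As a function of $x$, this reads $\sum_ae_a(x)c_a(x)=0$. We must show that each $c_a$ vanishes.

At a regular puncture the $c_a$ are meromorphic, and the $e_a$ have distinct monodromies. So the claim holds.

On a sector the $c_a$ are bounded near the vertex, by (L4). Take a ray inside one of its overlaps with a neighbouring sector. If some $c_a$ is non-zero, take the most dominant such $a$. Then $c_a=O(\exp(-\varepsilon|z|^{-r}))$ along the ray. By the Phragm\'en--Lindel\"of principle, a bounded holomorphic function with this decay, on a sector of opening greater than $\pi/r$, is zero. This is a contradiction.
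\end{proof}

Let $\mu$ be a continuous form on $\cH$ that vanishes on the Taylor coefficients in the theorem. The charts are connected, so $\mu(\bG_k)=0$ on all ordinary patches. By Lemma~\ref{lem:polar} and Theorem~\ref{thm:main}, $\mu=0$. Density follows from the Hahn--Banach theorem.

Suppose now that there are no punctures. Let $R_{\rm dR}$ be the moduli scheme of rank $n$ connections framed at one point. It is analytically and equivariantly isomorphic to $\operatorname{Hom}(\pi_1(X),GL_n)$ \cite{Sim}. Thus $\cH$ is the space of $GL_n$-invariant holomorphic sections of $\Theta$ on $R_{\rm dR}$.

On $R_{\rm dR}$, the bundle $\cE$, the bundle $\Theta$ and the kernels $P$ can be constructed algebraically. Each factor $B$ is independent of the choice of horizontal frame. We may therefore compute it in a horizontal frame normalized at the point where the Taylor coefficient is taken. The jets of that frame are polynomial in the jets of the connection. So the Taylor coefficients are algebraic invariant sections. \qed

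\subsection{Example: rank one on an elliptic curve}\label{sec:example}

Let $X=\C/(\mathbb Z+\omega\mathbb Z)$, $n=1$, and $E(u)=\vartheta_1(u)/\vartheta_1'(0)$. For any entire function $\phi$, put
$$
\widehat G_k=\phi\Big(\sum_i(x_i-x_i')\Big)\,\frac{\prod_{i<j}E(x_i-x_j)E(x_j'-x_i')}{\prod_{i,j}E(x_i-x_j')} .
$$
This is unchanged when both points of a pair are shifted by the same period, and it is a solution. Up to sign, the two basic Verlinde operators send $\phi(u)$ to
$$
\phi(u+1)\qquad\text{and}\qquad e^{\pi i\omega+2\pi iu}\phi(u+\omega).
$$
Their joint eigenvectors are the theta functions with complex characteristics, in agreement with Theorem~\ref{thm:eigen}. Theorem~\ref{thm:main} describes the functions $\phi$ that are compactly supported superposition of these theta functions.

Any such $\phi$ satisfies $|\phi(m)|\leq C^{1+|m|}$ for $m\in\mathbb Z$, as one sees by iterating the first operator. So $\phi(u)=\exp(e^u)$ gives a solution that is not a superposition. The growth condition in Theorem~\ref{thm:main} is therefore not automatic.

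\end{document}
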